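\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{\small\sc Proposition}
\newtheorem{assumption}{\small\sc Assumption}
\newtheorem{lemma}{\small\sc Lemma}
\newtheorem{definition}{\small\sc Definition}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\pf}[1]{\bigskip\noindent\emph{Proof of #1.}\ }

\title{Exact Worst-Case Power for\\ Local Average Treatment Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bansak (2020) bounds the power to detect a local average treatment effect (LATE) using only an effect size, a compliance rate and a sample size. This paper replaces that bound with exact answers. First, it shows that the bound is never attained under noncompliance and derives the attainable one, for every assignment probability and without homoskedasticity. Second, it goes beyond the underlying power formula, which ignores the estimation of the standard error, and finds the worst-case power of the Wald test itself under the normal approximation to the reduced form and first stage. At power levels of $0.8$ and above, the worst case is an explicit population with a constant treatment effect, and its power is a single integral. The approximation error vanishes uniformly under a moment condition, even with a weak first stage. In examples with effect sizes from $0.2$ to $0.8$, the required sample size falls by $10$ to $30$ percent with no additional assumption on the principal strata.
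\end{abstract}

\section{Introduction}

A researcher planning an experiment with noncompliance can usually name an effect size worth detecting and guess a compliance rate. The power of the experiment also depends on the shares, means and variances of the compliers, always-takers and never-takers (Jo, 2002), and these are rarely known in advance. A natural response is to plan for their least favorable values. The sample size then depends on how accurately the worst case can be computed.

The closest earlier work is Bansak (2020), who introduced this approach for the local average treatment effect (LATE). Let $\tau$ be the LATE, $\kappa$ its standardized size, $\pi$ the compliance rate, $N$ the sample size, and $V_N$ the asymptotic variance of the Wald estimator. With equal assignment probabilities, his main result (his Proposition 2) is
\begin{equation}\label{eq:old}
\frac{\tau}{\sqrt{V_N}}\ \ge\ \frac{\kappa\pi\sqrt N/2}{1+\frac\kappa2\sqrt{1-\pi^2}} .
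\end{equation}
The bound is described there as tight, and it is implemented in the \texttt{powerLATE} package (Bansak and Yang, 2024). No sharper bound with the same inputs appears to have been published. Other power formulas for instrumental variables require the relevant variances as inputs (Freeman et al., 2013; Wang et al., 2018).

This paper improves on (\ref{eq:old}) in two steps. The first is to find the best possible bound on the same quantity. With equal assignment probabilities it is
\begin{equation}\label{eq:new}
\frac{\tau}{\sqrt{V_N}}\ \ge\ \frac{\kappa\pi\sqrt N/2}{\sqrt{1-\kappa^2\pi(1-\pi)/4}+\frac\kappa2\sqrt{1-\pi}} ,
\end{equation}
which is strictly stronger for every $0<\pi<1$. The sharp bound is also obtained for unequal assignment probabilities, with or without homoskedasticity or ordered stratum means.

The second step, and the main result, concerns the power itself. A bound on $\tau/\sqrt{V_N}$ translates directly into power only if the standard error is treated as known. The estimated standard error moves with the estimate, and its effect on power is as large as the correction in the denominator of (\ref{eq:old}). This paper minimizes the power of the test as it is actually carried out, over all populations with the given compliance rate and effect size. The key is a monotonicity theorem for that power as a function of the correlation between the reduced-form and first-stage estimates.

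The second step builds on the weak-instrument literature. The normal approximation is that of Staiger and Stock (1997), and the representation of the Wald statistic is the one used by Lee et al.\ (2022). Stock and Yogo (2005), Lee et al.\ (2022) and Angrist and Koles\'ar (2024) study rejection rates under the null, and the last of these limits endogeneity by restricting effect sizes. Keane and Neal (2023) emphasize that the dependence between an estimate and its standard error makes power asymmetric. The question here is the smallest power under the alternative.

Section 2 sets out the problem. Section 3 gives the sharp variance bounds, and Section 4 gives the worst-case power. Section 5 compares sample sizes, Section 6 adds covariates, and Section 7 concludes. Proofs are in Appendix A.

\section{Power in the LATE Context}

\subsection{The LATE and the Wald Estimator}

Each unit has potential outcomes $Y(0),Y(1)$, binary potential treatments $D(0),D(1)$, and a binary assignment $Z$. The researcher observes $N$ independent copies of $(Y,D,Z)$, where $D=D(Z)$ and $Y=Y(D)$. This notation incorporates the stability and exclusion assumptions of Angrist et al.\ (1996).

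\begin{assumption}[LATE Model]\label{a:late}
$Z$ is independent of $(Y(0),Y(1),D(0),D(1))$, with $P(Z=1)=p\in(0,1)$. Further, $D(1)\ge D(0)$, the compliance rate $\pi=P(D(1)>D(0))$ lies in $(0,1)$, and $Y$ has finite variance, not zero in both arms.
\end{assumption}

Assumption \ref{a:late} is maintained throughout. Write $q=1-p$. The LATE is $\tau=E[Y(1)-Y(0)\mid D(1)>D(0)]$, and without loss of generality $\tau>0$. The Wald estimator is $\hat\tau=\hat\gamma/\hat\pi$, where $\hat\gamma$ and $\hat\pi$ are the differences between arms in the means of $Y$ and $D$. Its asymptotic variance (Imbens and Angrist, 1994) is
\begin{equation}\label{eq:V}
V_N=\frac{q\,\Var(Y-\tau D\mid Z=1)+p\,\Var(Y-\tau D\mid Z=0)}{Npq\pi^2}.
\end{equation}

\begin{definition}
The effect sizes are $\kappa=\tau/\sigma$ and $\bar\kappa=\tau/\bar\sigma$, where
\begin{align*}
\sigma^2&=p\Var(Y\mid Z=1)+q\Var(Y\mid Z=0),\\
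\bar\sigma^2&=q\Var(Y\mid Z=1)+p\Var(Y\mid Z=0).
\end{align*}
\end{definition}

The first is Bansak's effect size. The second weights the arms as the sampling variance does, as in Shieh (2013). They coincide if $p=1/2$ or if the arms have equal outcome variances. In all cases $\bar\kappa\ge\kappa/\sqrt\theta$, where $\theta=\max(p/q,q/p)$.

\subsection{Limitations of the Existing Bound}

Let $c=\Phi^{-1}(1-\alpha/2)$. The conventional power formula is
\begin{equation}\label{eq:formula}
\Phi\big(-c+\tau/\sqrt{V_N}\big)+\Phi\big(-c-\tau/\sqrt{V_N}\big).
\end{equation}
Inserting (\ref{eq:old}) into (\ref{eq:formula}) has two limitations. First, equality in (\ref{eq:old}) requires the reduced-form and first-stage residuals to have correlation $-1$. The LATE model rules this out. Within either arm, a complier's uptake and mean outcome depart from their stratum averages in the same direction, which contributes a positive covariance. Second, (\ref{eq:formula}) is not the power of the test. Section 4.3 shows that the resulting figure is too low at conventional power levels and can be far too high at lower ones.

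\section{Sharp Bounds for the Power Formula}

\subsection{Deriving the Bounds}

Two constants appear in all of the results:
$$w=pq\pi(1-\pi),\qquad
G_+=\begin{cases}\frac14-pq\pi&\text{if }\pi\max(p,q)\le\frac12,\\[2pt] \max(p,q)^2\,\pi(1-\pi)&\text{otherwise.}\end{cases}$$
The first is the part of the residual variance of $D$ that arises from randomizing the compliers. The second is the largest variance of mean uptake across principal strata. For $p=1/2$ they are $\pi(1-\pi)/4$ and $(1-\pi)/4$. The following optional assumptions are Bansak's.

\begin{assumption}[Ordered Means]\label{a:om}
The mean of $Y$ among compliers is at least its mean among never-takers and at most its mean among always-takers.
\end{assumption}

\begin{assumption}[Homoskedasticity]\label{a:hom}
$\Var(Y-\tau D\mid Z)$ does not depend on $Z$.
\end{assumption}

\begin{proposition}\label{p:var}
Every population satisfies $\kappa^2w\le1$. Let $L=\sqrt{1-\kappa^2w}$ and $G=G_+$. Then
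$$\frac{\tau}{\sqrt{V_N}}\ge\frac{\kappa\pi\sqrt{pqN}}{\sqrt\Omega},\qquad
\Omega=\begin{cases}(L+\kappa\sqrt G)^2&\text{if }(\theta-1)L\le\kappa\sqrt G,\\[2pt]
\theta L^2+\dfrac{\theta\kappa^2G}{\theta-1}&\text{otherwise.}\end{cases}$$
Under Assumption \ref{a:om}, $\Omega$ may be replaced by $\theta L^2+\kappa^2G$. Under Assumption \ref{a:hom}, $\theta$ may be replaced by $1$ in either formula. If there are no always-takers, $G$ may be replaced by $p^2\pi(1-\pi)$, and if there are no never-takers, by $q^2\pi(1-\pi)$. In every case the bound is attained, for all $p$, $\pi$ and $\kappa$ with $\kappa^2w\le1$.
\end{proposition}

Taking $p=1/2$ gives (\ref{eq:new}). Under ordered means and $p=1/2$, the factor $1+\kappa^2(1-\pi^2)/4$ in Bansak's Proposition 3 becomes $1+\kappa^2(1-\pi)^2/4$. Since $L<1$ and $G_+<1/4$, the homoskedastic factors $(1+\kappa/2)^2$ and $1+\kappa^2/4$ in his Propositions 4 and 5 are also strictly reduced. The proposition further gives the exact cost of dropping homoskedasticity. As $\kappa\to0$, $\Omega\to\theta$, so with a two-to-one allocation the variance can be twice its homoskedastic value.

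\subsection{Solving for the Sample Size and the Minimum Detectable Effect Size}

For a target power $1-\beta$, let $M=c+\Phi^{-1}(1-\beta)$. Dropping the second term of (\ref{eq:formula}), as is customary, gives the sample size
\begin{equation}\label{eq:N}
N=\frac{M^2\Omega}{pq\kappa^2\pi^2}.
\end{equation}
When $\Omega=(L+\kappa\sqrt G)^2$ and $\pi\sqrt{pqN}\ge M\sqrt G$, the minimum detectable effect size is
$$\kappa=\Big\{w+\big(\pi\sqrt{pqN}/M-\sqrt G\big)^2\Big\}^{-1/2}.$$

\section{Worst-Case Power of the Wald Test}

\subsection{Accounting for the Estimated Standard Error}

Estimate the covariance matrix of $(\hat\gamma,\hat\pi)$ by summing, over the two arms, the sample covariance matrix of $(Y,D)$ divided by the arm size. Let $X_1$ and $X_2$ be the resulting $t$-statistics of $\hat\gamma$ and $\hat\pi$, and let $\hat\rho$ be their estimated correlation. The heteroskedasticity-robust squared standard error of $\hat\tau$ is the estimated variance of $\hat\gamma-b\hat\pi$ at $b=\hat\tau$, divided by $\hat\pi^2$. The Wald test of $\tau=0$ therefore rejects when
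\begin{equation}\label{eq:rej}
\frac1{X_1^2}-\frac{2\hat\rho}{X_1X_2}+\frac1{X_2^2}<\frac1{c^2}.
\end{equation}
The population counterparts of $X_1$, $X_2$ and $\hat\rho$ are denoted by $\mu$, $\lambda$ and $\rho$. In particular, $\mu=\bar\kappa\pi\sqrt{pqN}$.

\begin{definition}\label{d:power}
Let $(X_1,X_2)$ be normal with means $(\mu,\lambda)$, unit variances and correlation $\rho$. The power $\Pi(\mu,\lambda,\rho)$ is the probability that $X_1>0$, $X_2>0$, and (\ref{eq:rej}) holds with $\hat\rho=\rho$.
\end{definition}

This counts rejections in which both estimates have the correct sign. The remaining rejections, which correspond to the second term of (\ref{eq:formula}), are bounded in part (c) below. For $|\rho|<1$, put
\begin{equation}\label{eq:ab}
a=\frac{1+\rho}2,\qquad b=\frac{1-\rho}2,\qquad S_0=\frac{\mu+\lambda}2,\qquad d=\frac{|\lambda-\mu|}2 .
\end{equation}
Appendix A shows that the power is the single integral
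\begin{equation}\label{eq:int}
\Pi=\int_{-\infty}^\infty\Phi\left(\frac{S_0-f(d+\sqrt b\,x)}{\sqrt a}\right)\phi(x)\,dx,\qquad
f(T)=\sqrt{\big(c+\sqrt{T^2+c^2b^2}\big)^2-c^2a^2}.
\end{equation}

\subsection{The Least Favorable Population}

For a target effect size $k>0$ and $G=G_+$, define
$$\mu_0=k\pi\sqrt{pqN},\qquad \lambda_0=\pi\sqrt{\frac{pqN}{G+w}},\qquad
\rho_0=\frac{kw-\sqrt{G(1-k^2w)}}{\sqrt{G+w}},$$
and let $\rho_c=-(11c^2-1)/(11c^2+1)$.

\begin{proposition}\label{p:main}
Let $\alpha\le0.1$, and suppose $k^2w(G+w)\le G$, which holds for all $p$ and $\pi$ if $k\le2.8$. Let $\Pi_*$ be the infimum of $\Pi(\mu,\lambda,\rho)$ over all populations with compliance rate $\pi$ and effect size $\bar\kappa\ge k$.
\begin{enumerate}
\item[(a)] For every $N$, the infimum is attained and
$$\Pi_*=\min_{\rho_0\le\rho\le0}\Pi(\mu_0,\lambda_0,\rho).$$
\item[(b)] If $\Pi(\mu_0,\lambda_0,\rho_0)\ge0.8$, or if $\rho_0\ge\rho_c$, then
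$$\Pi_*=\Pi(\mu_0,\lambda_0,\rho_0).$$
\item[(c)] If $\Pi_*\ge0.8$, the worst-case probability of (\ref{eq:rej}), counting all signs, lies between $\Pi_*$ and $\Pi_*+3\Phi(-5c/3-0.84)$. For $\alpha=0.05$ these differ by less than $10^{-4}$.
\end{enumerate}
For populations without always-takers, the same holds with $G=q^2\pi(1-\pi)$, and for populations without never-takers with $G=p^2\pi(1-\pi)$, provided that $k^2w(G+w)\le G$ for that $G$.
\end{proposition}

The population that attains (b) has a constant treatment effect and no outcome variation within strata, with never-takers highest and always-takers lowest. For $p=1/2$ the two effect sizes coincide, and $\rho_0\ge-1/\sqrt{1+\pi}$. Thus, with $p=1/2$, $\alpha=0.05$ and $\pi\ge0.1$, part (b) applies at every power level.

For $\rho\le0$, $\Pi$ increases in $\mu$ and $\lambda$. Hence, for any target $1-\beta\ge0.8$, the worst-case power reaches the target if and only if
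\begin{equation}\label{eq:design}
\Pi(\mu_0,\lambda_0,\rho_0)\ge1-\beta ,
\end{equation}
and the required sample size is found by solving one monotone equation. A researcher who specifies $\kappa$ with $p\ne1/2$ obtains a valid lower bound by taking $k=\kappa/\sqrt\theta$.

Some condition is needed in (b). Appendix A gives populations with low compliance for which the minimum in (a) is not at $\rho_0$, at any power level below $2\Phi(1)-1\approx0.68$.

\subsection{A Closed-Form Bound}

At $\rho=-1$ no integration is needed. If $S_0>2c$, then
\begin{equation}\label{eq:closed}
\Pi(\mu,\lambda,-1)=\Phi(H-d)+\Phi(H+d)-1,\qquad H=\sqrt{S_0^2-2cS_0},
\end{equation}
and otherwise $\Pi(\mu,\lambda,-1)=0$.

\begin{proposition}\label{p:closed}
Let $\alpha\le0.1$ and $\mu,\lambda>0$. If $\Pi(\mu,\lambda,-1)\ge0.8$, then $\Pi(\mu,\lambda,\rho)\ge\Pi(\mu,\lambda,-1)$ for every $\rho$. Further, if $z=\mu\lambda/(\mu+\lambda)-c$ is at least $1/(2c)$, then $\Pi(\mu,\lambda,-1)>\Phi(z)$.
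\end{proposition}

For $p=1/2$ and $k=\kappa$, the right side of (\ref{eq:old}) equals $\mu_0\lambda_0/(\mu_0+\lambda_0)$. Bansak's sample size formula sets $\Phi(z)=1-\beta$. For every target of at least $0.8$, his sample size is therefore valid for the Wald test but strictly larger than necessary.

At lower power his bound can fail. Take $p=1/2$, $\kappa=2$ and $\pi=2c/\sqrt N$. Inserting (\ref{eq:old}) into (\ref{eq:formula}) then promises a power of at least $1/2$ in the limit. There are populations with $(\mu,\lambda,\rho)\to(2c,2c,-1)$, however. Their two-sided rejection probability tends to $2\Phi(-\sqrt8\,c)$, which is below $10^{-7}$ for $\alpha=0.05$.

\subsection{Accuracy of the Normal Approximation}

\begin{proposition}\label{p:asym}
Fix $p$ and $\alpha$, and let the population vary with $N$ so that
$$N\pi(1-\pi)\to\infty\qquad\text{and}\qquad E\big[(Y-E[Y\mid Z])^4\big]/\sigma^4=o(N).$$
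Then the probability that the Wald test rejects with $\hat\gamma>0$ and $\hat\pi>0$ equals $\Pi(\mu,\lambda,\rho)+o(1)$. The analogous statement holds when all signs are counted. The populations that attain $\Pi_*$ in Proposition \ref{p:main} satisfy the second condition whenever the first holds.
\end{proposition}

Since the sequence is arbitrary, $\Pi_*$ is asymptotically the worst-case power of the actual test. This includes compliance rates of order $N^{-1/2}$, which is the order that matters when $\kappa$ is fixed and the power is not close to one.

\section{Overview and the Method in Context}

Table \ref{t:N} compares the sample sizes in four balanced designs. The last column is the exact requirement (\ref{eq:design}), obtained by numerical integration of (\ref{eq:int}). It lies $10$, $21$, $30$ and $21$ percent below the existing recommendation. The closed form (\ref{eq:closed}) captures most of the gain.

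\begin{table}[ht]
\centering\small
\caption{Sample Sizes for $p=1/2$, $\alpha=0.05$ and Power $0.8$ (Three Significant Figures)}\label{t:N}
\begin{tabular}{ccrrrr}
\toprule
&&\multicolumn{2}{c}{Power formula}&\multicolumn{2}{c}{Wald test}\\
$\kappa$&$\pi$&Bansak (\ref{eq:old})&Sharp (\ref{eq:N})&Closed form (\ref{eq:closed})&Exact (\ref{eq:design})\\
\midrule
0.2&0.2&23,700&23,300&21,500&21,300\\
0.5&0.2&4,870&4,660&3,920&3,830\\
0.8&0.2&2,380&2,220&1,730&1,660\\
0.5&0.5&743&686&612&587\\
\bottomrule
\end{tabular}
\end{table}

The gain persists in large experiments. As $\pi\to0$ with $\kappa=0.5$, the required $N$ diverges and $\rho_0\to-1$. By (\ref{eq:closed}), the ratio of the required sample size to Bansak's tends to about $0.80$. By Proposition \ref{p:asym}, this saving applies to the actual test.

\section{Power with Covariates}

Let $W$ be covariates that are independent of $Z$ jointly with the potential outcomes and treatments, and suppose they enter the reduced form and first stage linearly. Following Bansak (2020), let $R_Y^2<1$ and $R_D^2$ be the shares of $E[\Var(Y\mid Z)]$ and $E[\Var(D\mid Z)]$ that they explain.

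\begin{proposition}\label{p:cov}
Let $p=1/2$, fix $R_Y^2$ and $R_D^2$, and put
$$k=\frac{\kappa}{\sqrt{1-R_Y^2}},\qquad G=\frac{(1-R_D^2)(1-\pi^2)}4-w .$$
Suppose $G>0$. Then $k^2w\le1$, and the covariate-adjusted estimator satisfies the attainable bound
$$\frac{\tau}{\sqrt{V_N}}\ge\frac{k\pi\sqrt N/2}{\sqrt{1-k^2w}+k\sqrt G}.$$
If $\alpha\le0.1$ and $k^2w(G+w)\le G$, parts (a)--(c) of Proposition \ref{p:main} give its worst-case power with these values of $k$ and $G$.
\end{proposition}

\section{Conclusion}

This paper has identified the largest variance of the Wald estimator, and the smallest power of the Wald test, that are compatible with a given effect size and compliance rate. Neither calculation needs more inputs than the existing method.

Three limits should be kept in mind. The power results are exact within the normal approximation, and Proposition \ref{p:asym} gives no finite-sample error bound. For unequal assignment probabilities they are exact in terms of $\bar\kappa$, while for $\kappa$ they provide a lower bound. Finally, they concern power only and do not correct the size distortions that the Wald test can have with a weak first stage.

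\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Angrist, J. D., Imbens, G. W., and Rubin, D. B. (1996). Identification of causal effects using instrumental variables. \emph{Journal of the American Statistical Association}, 91:444--455.

Angrist, J. and Koles\'ar, M. (2024). One instrument to rule them all: The bias and coverage of just-ID IV. \emph{Journal of Econometrics}, 240. arXiv:2110.10556.

Bansak, K. (2020). A generalized approach to power analysis for local average treatment effects. \emph{Statistical Science}, 35:254--271. arXiv:1610.08580.

Bansak, K. and Yang, E. (2024). \emph{powerLATE: Generalized Power Analysis for LATE}. R package version 0.1.2.

Freeman, G., Cowling, B. J., and Schooling, C. M. (2013). Power and sample size calculations for Mendelian randomization studies using one genetic instrument. \emph{International Journal of Epidemiology}, 42:1157--1163.

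Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica}, 62:467--475.

Jo, B. (2002). Statistical power in randomized intervention studies with noncompliance. \emph{Psychological Methods}, 7:178--193.

Keane, M. and Neal, T. (2023). Instrument strength in IV estimation and inference: A guide to theory and practice. \emph{Journal of Econometrics}, 235:1625--1653.

Lee, D. S., McCrary, J., Moreira, M. J., and Porter, J. (2022). Valid $t$-ratio inference for IV. \emph{American Economic Review}, 112:3260--3290.

Shieh, G. (2013). Confidence intervals and sample size calculations for the standardized mean difference effect size between two normal populations under heteroscedasticity. \emph{Behavior Research Methods}, 45:955--967.

Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. \emph{Bell System Technical Journal}, 41:463--501.

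Staiger, D. and Stock, J. H. (1997). Instrumental variables regression with weak instruments. \emph{Econometrica}, 65:557--586.

Stock, J. H. and Yogo, M. (2005). Testing for weak instruments in linear IV regression. In \emph{Identification and Inference for Econometric Models}, pages 80--108. Cambridge University Press.

Wang, X., Jiang, Y., Zhang, N. R., and Small, D. S. (2018). Sensitivity analysis and power for instrumental variable studies. \emph{Biometrics}, 74:1150--1160.
\par}

\clearpage
\section*{Appendix A: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\pf{Proposition \ref{p:var}}
Let $C=D(1)-D(0)$ indicate the compliers. For $t\in\{p,q\}$ and $z\in\{0,1\}$, define
\begin{gather*}
\langle A,B\rangle_t=t\,\Cov(A,B\mid Z=1)+(1-t)\Cov(A,B\mid Z=0),\qquad g_t=D(0)+tC,\\
m_t=E[tY(D(1))+(1-t)Y(D(0))\mid\text{stratum}],\qquad \omega_z=E[\Var(Y(D(z))\mid\text{stratum})].
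\end{gather*}

\begin{lemma}\label{l:dec}
For $t\in\{p,q\}$,
\begin{align*}
\langle D,D\rangle_t&=\Var(g_t)+w,\\
\langle Y,D\rangle_t&=\Cov(m_t,g_t)+\tau w,\\
\langle Y,Y\rangle_t&=\Var(m_t)+t\omega_1+(1-t)\omega_0+\tau^2w,\\
\Var(Y-\tau D\mid Z=z)&=\Var(m_t-\tau g_t)+\omega_z .
\end{align*}
The maximum of $\Var(g_t)$ over the stratum shares is $G_+$. Its value is $t^2\pi(1-\pi)$ without always-takers and $(1-t)^2\pi(1-\pi)$ without never-takers.
\end{lemma}

Scale $Y$ so that $\sigma=1$, and let $x^2=\Var(m_p)$ with $x\ge0$. Lemma \ref{l:dec} gives
$$x^2+p\omega_1+q\omega_0=1-\kappa^2w .$$
Thus $\kappa^2w\le1$ and $x\le L$. By (\ref{eq:V}) and the Cauchy--Schwarz inequality,
$$Npq\pi^2V_N=\Var(m_p-\kappa g_p)+q\omega_1+p\omega_0\le(x+\kappa\sqrt G)^2+\theta(L^2-x^2).$$
The right side is concave in $x$. On $[0,L]$ it is largest at $x=\min\{L,\kappa\sqrt G/(\theta-1)\}$, read as $L$ if $\theta=1$, and there it equals $\Omega$.

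Under Assumption \ref{a:om}, $m_p$ is a nondecreasing function of $g_p$, so $\Cov(m_p,g_p)\ge0$. The bound becomes $x^2+\kappa^2G+\theta(L^2-x^2)$, which is largest at $x=0$. Assumption \ref{a:hom} says that $\omega_1=\omega_0$. In that case $q\omega_1+p\omega_0=L^2-x^2$, so $\theta$ is replaced by $1$.

For attainment, choose shares with $\Var(g_p)=G$, take the maximizing $x$, and set
$$Y(j)=-xg_p/\sqrt G+\kappa(j-g_p),\qquad j=0,1 .$$
Then $\tau=\kappa$ and $m_p=-xg_p/\sqrt G$. Add independent mean-zero noise, scaled so that $p\omega_1+q\omega_0=L^2-x^2$. Under Assumption \ref{a:hom}, add it to all potential outcomes. Otherwise add it only to the complier outcome observed in the smaller arm. Every inequality above is then an equality. When $x=0$ the stratum means are equal, so Assumption \ref{a:om} holds. $\square$

\pf{Lemma \ref{l:dec}}
In arm $z$,
$$D=g_t+(z-t)C,\qquad E[Y\mid\text{stratum},Z=z]=m_t+\tau(z-t)C .$$
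Under the weights $t$ and $1-t$ on the arms, $z-t$ has mean $0$ and mean square $pq$. Since $pq\Var(C)=w$, the law of total covariance gives the first three identities. The stratum mean of $Y-\tau D$ is $m_t-\tau g_t$ in both arms, which gives the fourth.

Finally, with $\bar g=E[g_t]$, we have $\Var(g_t)=\bar g(1-\bar g)-pq\pi$. As the share of always-takers runs from $0$ to $1-\pi$, $\bar g$ runs over $[\pi t,\,1-\pi(1-t)]$. This interval contains $1/2$ exactly when $\pi\max(p,q)\le1/2$. Evaluating at $1/2$ and at the endpoints proves the remaining claims. $\square$

\pf{Proposition \ref{p:main}}
Since $\alpha\le0.1$, we have $c\ge1.6$. Two lemmas are needed, and the second is the core of the argument.

\begin{lemma}\label{l:cont}
Let $(\mu_n,\lambda_n,\rho_n)\to(\mu,\lambda,\rho)\in[0,\infty]^2\times[-1,1]$. Suppose
$$X_1=(\mu_n+\xi_{1n})(1+o_P(1)),\qquad X_2=(\lambda_n+\xi_{2n})(1+o_P(1)),\qquad\hat\rho=\rho_n+o_P(1),$$
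where $(\xi_{1n},\xi_{2n})$ converges in law to a standard normal pair with correlation $\rho$. Then the probability of (\ref{eq:rej}), with or without the restriction $X_1,X_2>0$, has a limit that depends only on $(\mu,\lambda,\rho)$. In particular, $\Pi$ is continuous.
\end{lemma}

\begin{lemma}\label{l:mono}
Let $c\ge1.6$ and $\mu,\lambda\ge0$.
\begin{enumerate}
\item[(i)] $\partial\Pi/\partial\rho\ge0$ at every $\rho\in(-1,1/2]$ at which $\rho\ge\rho_c$ or $\Pi\ge0.797$.
\item[(ii)] $\Pi(\mu,\lambda,\rho)\ge\Pi(\mu,\lambda,0)$ for all $\rho\in[0,1]$.
\end{enumerate}
\end{lemma}

The condition $k^2w(G+w)\le G$ implies $k^2w<1$ and $\rho_0\le0$. It holds for $G=G_+$ and $k\le2.8$ because $G_+\ge w$ and $w\le1/16$.

\emph{Part (a).} Scale $Y$ so that $\bar\sigma=1$, and let $G'=\Var(g_q)\le G$. The covariance matrix of $(\hat\gamma,\hat\pi)$ has entries $\langle\cdot,\cdot\rangle_q/(Npq)$. By Lemma \ref{l:dec}, $\Var(m_q)\le1-\bar\kappa^2w$. Hence $\mu\ge\mu_0$, $\lambda=\pi\sqrt{pqN/(G'+w)}\ge\lambda_0$, and
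\begin{equation}\label{eq:rho}
\rho=\frac{\bar\kappa w+\Cov(m_q,g_q)}{\sqrt{G'+w}}\ge\frac{\bar\kappa w}{\sqrt{G'+w}}-\sqrt{1-\bar\kappa^2w}\,\sqrt{\frac{G'}{G'+w}}\ge\rho_0 .
\end{equation}
The last step holds because the middle expression increases in $\bar\kappa$ and decreases in $G'$.

For $\rho\le0$, the event in Definition \ref{d:power} is increasing in $X_1$ and $X_2$, so $\Pi$ increases in $\mu$ and $\lambda$. With $\rho'=\min(\rho,0)\in[\rho_0,0]$, Lemma \ref{l:mono}(ii) gives
$$\Pi(\mu,\lambda,\rho)\ge\Pi(\mu,\lambda,\rho')\ge\Pi(\mu_0,\lambda_0,\rho').$$
Conversely, choose shares with $\Var(g_q)=G$, let $\xi$ be an independent standard normal variable, and for $-\sqrt{1-k^2w}\le x\le0$ set
\begin{equation}\label{eq:lfp}
Y(j)=xg_q/\sqrt G+k(j-g_q)+\sqrt{1-k^2w-x^2}\;\xi,\qquad j=0,1 .
\end{equation}
This population has $\tau=k$, $\bar\sigma=1$, $\mu=\mu_0$, $\lambda=\lambda_0$ and $\rho=(kw+x\sqrt G)/\sqrt{G+w}$. As $x$ varies, $\rho$ covers $[\rho_0,0]$. The minimum exists by Lemma \ref{l:cont}.

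\emph{Part (b).} If $\rho_0\ge\rho_c$, Lemma \ref{l:mono}(i) shows that $\Pi(\mu_0,\lambda_0,\cdot)$ is nondecreasing on $[\rho_0,0]$. In general it is continuous, and it is nondecreasing on every subinterval where it exceeds $0.797$. If it starts at or above $0.8$, it therefore never decreases.

\emph{Part (c).} The lower bound is immediate. For the upper bound, it suffices to bound the probability of a rejection with $\min(X_1,X_2)<0$ at $(\mu_0,\lambda_0,\rho_0)$, where $\Pi\ge0.8$ and $\rho_0\le0$. Use the notation (\ref{eq:ab}), with $S=(X_1+X_2)/2$ and $T=(X_2-X_1)/2$. Condition (\ref{eq:rej}) reads
\begin{equation}\label{eq:ST}
|S^2-T^2|>2c\sqrt{bS^2+aT^2}.
\end{equation}
A rejection with correct signs requires $X_1>c$, $X_2>c$ and $S>2c\sqrt b$. Since $\Pi\ge0.8$, it follows that $\mu_0,\lambda_0\ge c+0.84$ and $S_0\ge2c\sqrt b+0.84\sqrt a$.

The left side of (\ref{eq:rej}) is at least $(1-\rho^2)/X_i^2$, so any rejection has $|X_1|,|X_2|>2c\sqrt{ab}$. If $a\ge0.13$, a rejection with a wrong sign thus has $\min(X_1,X_2)<-2c/3$.

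If $a<0.13$, then $P(S<2c/3)\le\Phi(-3c-0.84)$. On the event $S\ge2c/3$, a rejection with a wrong sign has $|T|>S$, so $T^2>S^2+2cS$ by (\ref{eq:ST}). Then again $\min(X_1,X_2)=S-|T|<-2c/3$.

Since $P(X_i<-2c/3)\le\Phi(-5c/3-0.84)$, a union bound completes the proof. $\square$

\pf{Lemma \ref{l:cont}}
The triple $(X_1,X_2,\hat\rho)$ converges in law to $(\mu+\xi_1,\lambda+\xi_2,\rho)$ in the extended reals. With $1/\infty=0$, the indicators of the events are continuous except where some $X_i$ vanishes or (\ref{eq:rej}) is an equality. In the limit, the left side of (\ref{eq:rej}) is a rational function of one or two independent normal variables. It tends to zero along a ray on which $|\xi_1|$ and $|\xi_2|$ diverge, so it is not identically $c^{-2}$. The exceptional set therefore has probability zero, and the continuous mapping theorem applies. $\square$

\pf{Lemma \ref{l:mono}}
The proof reduces the sign of the derivative to a property of one explicit function. Define
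$$h(z)=z-\frac{\int_0^\infty x^{1/2}\phi(x-z)\,dx}{\int_0^\infty x^{-1/2}\phi(x-z)\,dx}.$$

\begin{lemma}\label{l:h}
$h(z)\le0.3$ for all real $z$, and $zh(z)\le0.7$ for all $z>0$.
\end{lemma}

\emph{Step 1: the integral (\ref{eq:int}).}
The variables $S$ and $T$ in (\ref{eq:ST}) are independent, and $S\sim N(S_0,a)$. By symmetry we may take $T\sim N(d,b)$. The signs are correct when $S>|T|$. Put $U=\sqrt{bS^2+aT^2}$, so that $S^2-T^2=(U^2-T^2)/b$. The event defining $\Pi$ is then $S>0$ and $U^2-2cbU>T^2$. Equivalently, $S>f(T)$, where
$$r=\sqrt{T^2+c^2b^2},\qquad R=r+c,\qquad f^2=R^2-c^2a^2 .$$
This proves (\ref{eq:int}). Also put $u=r+cb=bR+ar$ and $n=R+ca$, so that $f^2=un$.

\emph{Step 2: the derivative.}
Let $0<a\le3/4$, which corresponds to $-1<\rho\le1/2$, and let $\phi_v$ be the $N(0,v)$ density. Since $b=1-a$, we have $\partial_a\phi_b=-\phi_b''/2$. Differentiating $\Pi=\int\phi_b(T-d)\,\Phi((S_0-f)/\sqrt a)\,dT$ and integrating by parts twice gives
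\begin{equation}\label{eq:der}
2\frac{\partial\Pi}{\partial a}=\int\phi_b(T-d)\,\phi_a(f-S_0)\left\{-2\partial_af+\frac{f-S_0}a(1-f'^2)+f''\right\}dT ,
\end{equation}
where primes on $f$ are derivatives in $T$. The Gaussian factor justifies both operations. From $f'=RT/(fr)$,
$$-\partial_af=\frac{c^2u}{fr},\qquad 1-f'^2=\frac{c^2u(bR-ar)}{f^2r^2},\qquad f''=\frac{c^2b^2R}{fr^3}-\frac{c^2a^2T^2}{r^2f^3}.$$
The expression in braces is even in $T$. For $T>0$, substitute $s=r/b-c>0$ and write $y=c+s$. Then
$$r=by,\quad R=c+by,\quad u=b(2c+s),\quad n=2c+bs,\quad T^2=bsu,\quad dT=\frac{r\sqrt b}{\sqrt{su}}\,ds .$$
Define
$$\ell(s)=\frac{(f-S_0)^2}{2a}+\frac{T^2}{2b}+\log R+\frac12\log n,\qquad v(s)=\frac{bR-ar}{br}=2-\frac s{by}.$$
Equation (\ref{eq:der}) shows that $\partial\Pi/\partial a$ is a positive multiple of
\begin{equation}\label{eq:J}
\int_0^\infty\cosh(Td/b)\,s^{-1/2}e^{-\ell}J\,ds,\qquad
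J=2R+v\,\frac{bR(f-S_0)}{af}+\frac{R^2}{uy^2}-\frac{a^2Rs}{uny}.
\end{equation}
Since $df/ds=bR/f$,
$$\ell'=\frac{bR(f-S_0)}{af}+r+\frac bR+\frac b{2n}=\frac ba\Big(2c+s-\frac{S_0R}f\Big)+\frac bR+\frac b{2n}.$$
Now use $vb=(R-ay)/y$ and $2R-vr=2c+s$, together with the polynomial identities
\begin{align*}
(R-ay)u+2a^2Rs&=n\{(b-a)c+(a^2+b^2)y\},\\
2R^2-2uy-y\{(b-a)c+(a^2+b^2)y\}&=(c-s)(2c+s).
\end{align*}
They give
\begin{equation}\label{eq:B}
J=B+v\ell'+\frac aR,\qquad B=2c+s+\frac{c-s}{2by^2}.
\end{equation}

Two bounds on $\ell$ will be used. We have $R\ge c(1+b)$, $n\ge2c$ and $R\ge f\ge2c\sqrt b$. Hence
\begin{equation}\label{eq:l1}
\ell'\le\frac ba(2c+s-S_0+\delta),\qquad \delta=\frac ac\Big(\frac1{1+b}+\frac14\Big)\le\frac{0.79}c .
\end{equation}
Also $\ell''=b/a+S_0c^2ab^2/f^3-b^2/R^2-b^2/(2n^2)$, so
\begin{equation}\label{eq:l2}
0<\ell''\le\Lambda=\frac ba(1+\chi),\qquad\chi=\frac{S_0a^2}{8c\sqrt b}.
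\end{equation}

\emph{Step 3: removing $d$.}
We claim that $B+v\ell'$ changes sign at most once, from negative to positive. Since $b\ge1/4$,
$$B\ge\max\Big\{2c,\ 2c+s-\frac1{4c}\Big\},\qquad B'\ge-\frac3{2by^2},\qquad v'=-\frac c{by^2}.$$
The set where $v>0$ is an initial interval. On it $v\le2$, so $B'v-Bv'\ge(2c^2-3)/(by^2)>0$. Thus $B/v+\ell'$ is increasing there.

Where $v\le0$, we have $a>b$ and $-v\le(a-b)/b$. Then (\ref{eq:l1}) and $(a-b)/a\le2/3$ give
$$B+v\ell'\ge2c+s-\frac1{4c}-\frac23(2c+s+\delta)\ge\frac{2c}3-\frac{0.78}c>0 .$$
This proves the claim. The function $B+v\ell'$ is also positive for large $s$, because $\ell'\to\infty$.

The factor $\cosh(Td/b)$ is nondecreasing in $s$. Replacing it by its value at the sign change, or at $s=0$ if there is none, can only lower its integral against $s^{-1/2}e^{-\ell}(B+v\ell')$. So (\ref{eq:J}) is nonnegative if $\int s^{-1/2}e^{-\ell}(B+v\ell')\,ds\ge0$.

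The function $\sqrt s\,e^{-\ell}/(by)$ vanishes at $0$ and $\infty$. Its derivative is
$$s^{-1/2}e^{-\ell}\Big\{\frac{c-s}{2by^2}-(2-v)\ell'\Big\}.$$
Subtracting this derivative, it remains to show that
$$I(\ell)=\int_0^\infty s^{-1/2}e^{-\ell}\,(2c+s+2\ell')\,ds\ \ge\ 0 .$$

\emph{Step 4: comparison with a quadratic.}
Integration by parts gives
$$I(\ell)=\int_0^\infty s^{-3/2}\big\{(s^2+2cs-1)e^{-\ell(s)}+e^{-\ell(0)}\big\}\,ds .$$
Let $s_1$ be the positive root of $s^2+2cs-1$. Let $\tilde\ell(s)=\Lambda(s-m)^2/2+\text{const}$ agree with $\ell$ at $0$ and $s_1$. By (\ref{eq:l2}), $\ell-\tilde\ell$ is concave, so it is nonnegative on $[0,s_1]$ and nonpositive beyond $s_1$. Hence $I(\ell)\ge I(\tilde\ell)$.

Put $z=m\sqrt\Lambda$. The density proportional to $s^{-1/2}e^{-\tilde\ell}$ has mean $\bar s=m-h(z)/\sqrt\Lambda>0$. Therefore $I(\tilde\ell)$ is a positive multiple of
$$Q=2c+\bar s-2\sqrt\Lambda\,h(z).$$
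The average of $\ell'$ over $[0,s_1]$ equals $\Lambda(s_1/2-m)$, so (\ref{eq:l1}) yields
\begin{equation}\label{eq:m}
m\ge\frac{s_1}2+\frac{S_0-2c-\delta-s_1/2}{1+\chi}\ge\frac{S_0-2c-\delta}{1+\chi}.
\end{equation}

\emph{Step 5: four cases.}
Note that $\rho\ge\rho_c$ is equivalent to $b/a\le11c^2$. Put $r_0=\sqrt{c^2+3/2}$, so that $r_0\le1.26c$. We show that $Q\ge0$ in the first three cases and that $\Pi<0.797$ in the fourth.

\emph{Case 1: $S_0\ge3c$.} Here $\delta\le0.31c$ and $\chi\le9S_0/(64c)$. By (\ref{eq:m}),
$$m\ge\frac{S_0-2.31c}{1+9S_0/(64c)}\ge0.48c,$$
since the middle expression increases in $S_0$. Lemma \ref{l:h} gives $2\sqrt\Lambda\,h(z)\le1.4/m\le2c$, so $Q\ge0$.

\emph{Case 2: $S_0<3c$ and $b/a\le11c^2$.} Here
$$\Lambda=\frac ba+\frac{S_0a\sqrt b}{8c}\le11c^2+\frac3{16}\le\frac{c^2}{0.09}.$$
Lemma \ref{l:h} gives $2\sqrt\Lambda\,h(z)\le0.6\sqrt\Lambda\le2c$, so $Q\ge0$.

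\emph{Case 3: $c+r_0\le S_0<3c$ and $b/a>11c^2$.} Here $a<0.0343$, $\Lambda>28$, $\delta<0.027/c$ and $\chi<0.001$. By (\ref{eq:m}), $m\ge(r_0-c-\delta)/1.001>0$. Hence
$$m(2c+m)\ge\frac{(r_0-\delta)^2-c^2}{1.001^2}\ge\frac{1.5-2.52\times0.027}{1.001^2}>1.429 .$$
By Lemma \ref{l:h},
$$mQ=m(2c+m)-(2+1/\Lambda)\,zh(z)>1.429-0.7\,(2+1/28)>0 .$$

\emph{Case 4: $S_0<c+r_0$ and $b/a>11c^2$.} Put $x=c^2a<1/11$, $K=c^2(1-2a)$ and $A=\sqrt{r_0^2-K}=\sqrt{3/2+2x}$. Since $R\ge f$,
$$T^2=f^2-2cR+2c^2a\le(f-c)^2-K .$$
As $f>c$, the Cauchy--Schwarz inequality gives
$$r_0(f-c)\ge r_0\sqrt{T^2+K}\ge A|T|+K .$$
Write $S=S_0+\sqrt a\,\eta$ with $\eta$ standard normal. Then $S>f(T)$ implies $|T|<A+A'\eta$, where $A'=r_0\sqrt a/A$. Given $\eta$, this event is most likely when $d=0$. Therefore
$$\Pi\le E\Big[\Big\{2\Phi\Big(\frac{A+A'\eta}{\sqrt b}\Big)-1\Big\}_+\Big]\le2\Phi\Big(\frac A{\sqrt{b+A'^2}}\Big)-1+\Phi\Big(-\frac A{A'}\Big).$$
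Here $A/A'\ge1.5\sqrt{11}/1.26>3.9$, and
$$\frac{A^2}{b+A'^2}=\frac{(1.5+2x)^2}{1.5+(3-2a)x}\le\frac{(1.5+2x)^2}{1.5+2.9x}<1.27^2 .$$
The last ratio increases in $x$ and is below $1.604$ at $x=1/11$. Thus $\Pi<2\Phi(1.27)-1+\Phi(-3.9)<0.797$. This proves (i).

\emph{Step 6: part (ii).}
For $0\le\rho\le1/2$, the claim follows from (i). For $\rho\ge1/2$ and $X_1,X_2>c$, the left side of (\ref{eq:rej}) is at most $\max(X_1^{-2},X_2^{-2})<c^{-2}$. Hence $\Pi\ge P_\rho(X_1>c,X_2>c)$. For a normal pair with fixed marginals, this probability is nondecreasing in the correlation (Slepian, 1962). It is therefore at least $P_0(X_1>c,X_2>c)$, which is at least $\Pi(\mu,\lambda,0)$. $\square$

\pf{Lemma \ref{l:h}}
Let $X$ have density proportional to $x^{-1/2}\phi(x-z)$ on $(0,\infty)$, so that $h=z-E[X]$. Integration by parts gives $E[X(X-z)]=1/2$. Also $dE[X]/dz=\Var(X)$. Together these give
\begin{equation}\label{eq:ric}
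h'=\tfrac12-zh+h^2 .
\end{equation}

We first check that $h(2)<0.299$. Expanding $e^{2x}$ in a power series gives $2E[X]=\sum_jjt_j/\sum_jt_j$ at $z=2$, where
$$t_0=1,\qquad t_1=2\sqrt2\,\frac{\Gamma(3/4)}{\Gamma(1/4)}>0.955,\qquad t_{j+2}=\frac{4j+2}{(j+1)(j+2)}\,t_j .$$
We need $\sum_j(j-3.402)\,t_j>0$. The even terms with $j\le16$ sum to more than $-1.02$. The odd terms with $j\le17$ sum to more than $1.09\,t_1>1.04$. All later terms are positive, so the inequality holds.

At any point where $h=0.3$, (\ref{eq:ric}) gives $h'=0.59-0.3z$. This is negative for $z>59/30$, so $h$ cannot reach $0.3$ to the right of $2$. Suppose it reaches $0.3$ to the left of $2$, and let $z'$ be the last such point. Then $h'(z')\le0$, so $z'\ge59/30$. On $[z',2]$ we have $h\le0.3$, and hence $h'\ge0.59-0.3z\ge-0.01$. This gives $h(2)\ge0.3-0.01/30>0.299$, a contradiction. Thus $h\le0.3$ everywhere, and $zh\le0.6$ on $(0,2]$.

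For $z=2+x$ with $0\le x\le1/2$, compare $h$ with $0.3-0.1x^2$. It starts below this curve. At a point of contact, the derivative of the difference would be
$$-0.01-0.1x+0.14x^2+0.1x^3+0.01x^4<0,$$
so no contact occurs. Hence $zh<(2+x)(0.3-0.1x^2)\le0.7$ on $[2,2.5]$. Finally, at a point $z\ge2.5$ with $zh=0.7$, (\ref{eq:ric}) gives $(zh)'=1.19/z-0.2z<0$. So $zh$ never reaches $0.7$. $\square$

\pf{Proposition \ref{p:closed}}
At $\rho=-1$, $S$ equals $S_0$ and $T\sim N(d,1)$. By (\ref{eq:ST}), the event defining $\Pi$ is $T^2<S_0^2-2cS_0$, which gives (\ref{eq:closed}). The first claim follows from Lemmas \ref{l:cont} and \ref{l:mono}, as in the proof of Proposition \ref{p:main}(b).

For the second claim, $z=(S_0^2-2cS_0-d^2)/(2S_0)>0$. Thus $S_0>2c$, and $z=k_1k_2/(2S_0)$ with $0<k_1=H-d\le k_2=H+d$. Since $S_0=c+\sqrt{c^2+H^2}$, we have $2S_0>2c+k_1+k_2$. It follows that $k_2(k_1-z)>2cz\ge1$, and so
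$$\Phi(k_1)-\Phi(z)\ge\phi(k_1)(k_1-z)>\phi(k_2)/k_2>\Phi(-k_2).$$
This says that $\Pi(\mu,\lambda,-1)=\Phi(k_1)-\Phi(-k_2)>\Phi(z)$. $\square$

\medskip
\noindent\emph{Note on the condition in Proposition \ref{p:main}(b).} Let $\mu=\lambda>2c$. By Step 1 above,
$$\Pi=E\Big[2\Phi\Big(\sqrt{\big\{S^2+2c^2a-2c\sqrt{S^2+c^2a^2}\big\}/b}\Big)-1;\ S>2c\sqrt b\Big].$$
The integrand is bounded, and it is smooth near $(S,a)=(S_0,0)$. A Taylor expansion with $S\sim N(S_0,a)$ gives
$$\Pi=2\Phi(H)-1+a\,c^2\phi(H)(H^2-1)/H^3+o(a).$$
If $H<1$, some $\rho\in(-1,0)$ therefore has lower power than $\rho=-1$. Now take $p=1/2$, $k=2$ and $\pi=\mu/\sqrt N$, so that $(\mu_0,\lambda_0,\rho_0)\to(\mu,\mu,-1)$. By continuity, the minimum in part (a) is not at $\rho_0$ for large $N$.

\pf{Proposition \ref{p:asym}}
By passing to subsequences, assume that $(\mu,\lambda,\rho)$ converges in $[0,\infty]^2\times[-1,1]$. Standardize the residuals $Y-E[Y\mid Z]$ and $D-E[D\mid Z]$ by $\bar\sigma$ and $\langle D,D\rangle_q^{1/2}$.

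The first has fourth moment $o(N)$, because $\bar\sigma^2\ge\sigma^2/\theta$. The second residual is bounded by $1$ before standardization. Its standardized fourth moment is therefore at most $\langle D,D\rangle_p/\langle D,D\rangle_q^2\le\theta/w=o(N)$.

Condition on the assignments, whose proportion converges to $p$. Lyapunov's theorem gives joint asymptotic normality of the centered and standardized $(\hat\gamma,\hat\pi)$. Chebyshev's inequality shows that the standardized covariance estimates are consistent. Lemma \ref{l:cont} thus applies both to the actual statistics and to their normal counterparts, and the two probabilities have the same limit.

In the population (\ref{eq:lfp}), the outcome residual is
$$x(g_q-E[g_q])/\sqrt G+k(Z-q)(C-\pi)+\sqrt{1-k^2w-x^2}\;\xi .$$
Since $G\ge w/\theta$ and $k^2w\le1$, its fourth moment is $O(1/w)=o(N)$. Also $\sigma^2\ge1/\theta$, so the moment condition holds. $\square$

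\pf{Proposition \ref{p:cov}}
Let $g=g_{1/2}$, $\bar Y=\{Y(D(1))+Y(D(0))\}/2$ and $\Delta=Y(D(1))-Y(D(0))$. Let a circle denote the residual from linear projection on $W$ and a constant. The adjusted reduced-form and first-stage residuals are
$$\zeta=\bar Y^\circ+(Z-\tfrac12)(\Delta-\pi\tau),\qquad\nu=g^\circ+(Z-\tfrac12)(C-\pi).$$
The asymptotic covariance matrix of the two adjusted coefficients is $4/N$ times the covariance matrix of $(\zeta,\nu)$. Since $\Delta$ vanishes outside the compliers, $E[\Delta\mid C]=\tau C$. Hence
$$E[\nu^2]=\Var(g^\circ)+w,\qquad E[\zeta\nu]=\Cov(\bar Y^\circ,g^\circ)+\tau w,\qquad E[\zeta^2]\ge\Var(\bar Y^\circ)+\tau^2w .$$
Scale $Y$ so that $E[\zeta^2]=1$. Then $\tau=k$ and $\Var(\bar Y^\circ)\le1-k^2w$. Also
$$\Var(g^\circ)=(1-R_D^2)(\Var(g)+w)-w\le G .$$
It follows that
$$\frac{N\pi^2V_N}4=E[(\zeta-k\nu)^2]=1-k^2w-2k\Cov(\bar Y^\circ,g^\circ)+k^2\Var(g^\circ)\le\big(\sqrt{1-k^2w}+k\sqrt G\big)^2 .$$
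Inequality (\ref{eq:rho}) holds for the same reasons, with $\bar Y^\circ$ and $g^\circ$ in place of $m_q$ and $g_q$.

For attainment, take equal shares of always-takers and never-takers. Take a standardized scalar $W$ whose squared correlation with $g$ is $1-G/G_+$, so that $\Var(g^\circ)=G$. With $\xi$ independent standard normal, set
$$Y(j)=R_YW+\sqrt{1-R_Y^2}\,\Big\{xg^\circ/\sqrt G+k(j-g)+\sqrt{1-k^2w-x^2}\;\xi\Big\}.$$
This population has the prescribed $\kappa$, $R_Y^2$ and $R_D^2$, and it has the same $(\mu,\lambda,\rho)$ as (\ref{eq:lfp}). The choice $x=-\sqrt{1-k^2w}$ attains the variance bound. The rest of the proof of Proposition \ref{p:main} is unchanged. $\square$

\end{document}
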